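\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sol}{Sol}
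\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\abf}{abf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Embedded jump loci of quasi-projective manifolds]{Embedded jump loci of quasi-projective manifolds: all degrees, all depths, and a dichotomy for the target group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a quasi-projective manifold, and let $G$ be $\SL_2(\C)$ or its Borel subgroup. We find the irreducible components of the germ at the origin of every cohomology jump locus in $\Hom(\pi_1(M),G)$, in any degree, in any depth, and for any rational representation of $G$. We also describe the components that miss the origin. For an arbitrary linear algebraic group $G$ we prove a dichotomy. If the unipotent subgroups of $G$ are abelian, the representations near the origin are governed by the maps from $M$ to curves. Otherwise, as $M$ varies, every singularity defined over $\Q$ occurs arbitrarily close to the origin.
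\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Jump loci and pencils}

Throughout, $M$ is a smooth, connected, complex quasi-projective variety, $\pi=\pi_1(M)$, $b_i=b_i(M)$, and $H=H^1(M,\C)$. Let $G$ be a complex linear algebraic group with Lie algebra $\g$, and let $\iota\colon G\to\GL(V)$ be a non-zero rational representation, with derivative $\theta$. Each $\rho\in\Hom(\pi,G)$ defines a local system $V_\rho$ on $M$. The \emph{characteristic varieties} in degree $i$ and depth $r$ are
\[
\VV^i_r(M,\iota)=\{\rho\in\Hom(\pi,G)\mid b_i(M,V_\rho)\ge r\},
\]
where $b_i(M,V_\rho)=\dim H^i(M,V_\rho)$. Varieties and germs are reduced, and $X_{(x)}$ is the analytic germ of $X$ at $x$.

A \emph{pencil} is a surjective morphism $f\colon M\to M_f$ onto a smooth curve, with connected generic fiber. It induces a surjection $f_\sharp\colon\pi\to\pi_f=\pi_1(M_f)$. The pencils with $\chi(M_f)<0$, taken up to isomorphisms of the target, form a finite set $\cE(M)$. Let $\abf\colon\pi\to\pi_{\abf}$ be the maximal torsion-free abelian quotient, and put
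\[
X_0=\abf^*\Hom(\pi_{\abf},G),\quad X_f=f_\sharp^*\Hom(\pi_f,G),\quad H_f=f^*H^1(M_f,\C).
\]
There are natural inclusions
\begin{align}
\Hom(\pi,G)&\supseteq X_0\cup\bigcup_{f\in\cE(M)}X_f,\label{eq:rep}\\
\VV^1_r(M,\iota)&\supseteq\abf^*\VV^1_r(\pi_{\abf},\iota)\cup\bigcup_{f\in\cE(M)}f_\sharp^*\VV^1_r(\pi_f,\iota).\label{eq:depth}
\end{align}

Let $G$ be $\SL_2=\SL_2(\C)$ or its upper triangular subgroup $\Sol_2$. Papadima and Suciu \cite[Theorems 1.2 and 1.3]{PS} proved that equality near $1$ in \eqref{eq:rep} is equivalent to its analogue for flat connections. Assuming this equality, they found the irreducible components of $\VV^1_r(M,\iota)_{(1)}$ for $r\le1$. They also showed that \eqref{eq:depth} can be strict for $r>1$, and that \eqref{eq:rep} can be strict for $\SL_n$ with $n\ge3$ \cite[Theorems 1.5 and 1.6]{PS}. We determine what happens for all degrees and depths in rank two, and for all target groups.

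\subsection{All degrees and all depths}

For $\eta\in H$, let $\beta_i(\eta)$ be the $i$th Betti number of $M$ with coefficients in the character $e^{t\eta}$, for $0<|t|\ll1$. The sets $\{\beta_i\ge s\}$ are finite unions of linear subspaces. For $f\in\cE(M)$, the function $\beta_i$ takes a single value $\beta_i(f)$ on $H_f\setminus\{0\}$, and $\beta_1(f)=-\chi(M_f)$. See \S\ref{sec:pencils} and \S\ref{sec:betti}.

Let $G=\SL_2$ or $\Sol_2$. Let $h$ and $e$ be the standard diagonal and upper triangular elements of $\g$, and let $\cN\subset\g$ be the nilpotent cone. Put
\[
v=\dim V,\quad v_G=\dim V^G,\quad v_h=\dim\ker\theta(h),\quad v_e=\dim\ker\theta(e).
\]
For $\eta\in H$ and $x\in\g$, denote by $\exp(\eta\otimes x)$ the representation $\gamma\mapsto\exp(\eta(\gamma)x)$. For closed cones $Y\subseteq H$ and $\fc\subseteq\g$, put $Y\cdot\fc=\{\eta\otimes x\mid\eta\in Y,\ x\in\fc\}$, and let $\exp(Y\cdot\fc)$ be the image of the germ of this cone at $0$. We use two cones in $H$:
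\begin{align*}
S^i_r&=\{\eta\mid v_hb_i+(v-v_h)\beta_i(\eta)\ge r\},\\
U^i_r&=\{\eta\mid\exp(\eta\otimes e)\in\VV^i_r(M,\iota)\}.
\end{align*}
Finally, for $G=\SL_2$ and $f\in\cE(M)$, put
\[
c_i(f)=v_Gb_i+(v-v_G)\beta_i(f).
\]
For $G=\Sol_2$ the number $c_i(f)$ has two more terms, given in \eqref{eq:c}.

\begin{theorem}\label{thm:local}
Let $M$ be any quasi-projective manifold, let $G=\SL_2$ or $\Sol_2$, and let $i,r\ge0$.
\begin{enumerate}
\item There is an equality of germs
\[
\VV^i_r(M,\iota)_{(1)}=\exp(S^i_r\cdot\g)\cup\exp(U^i_r\cdot\cN)\cup\bigcup_{f\in\cE(M),\ c_i(f)\ge r}(X_f)_{(1)}.
\]
\item Unless this germ is empty or a point, its irreducible components are exactly the following:
\begin{itemize}
\item $(X_f)_{(1)}$, for $f\in\cE(M)$ with $c_i(f)\ge r$;
\item $\exp(L\cdot\g)$, for the non-zero components $L$ of $S^i_r$ other than the spaces $H_f$ with $c_i(f)\ge r$;
\item $\exp(Y\cdot\cN)$, for the components $Y$ of $U^i_r$ not contained in $S^i_r$.
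\end{itemize}
\item If $M$ is formal, or if $\theta(e)^2=0$, then
\[
U^i_r=\{\eta\mid v_eb_i+(v-v_e)\dim H^i(H^\bullet(M),\eta\cup)\ge r\}.
\]
\end{enumerate}
\end{theorem}

Part (3) covers every $\iota$ for projective manifolds and arrangement complements, and it covers every $M$ for the standard representation. The components of the third kind can be cones over arbitrary projective varieties defined over $\Q$, up to a factor $\PP^1\times\PP^1$ (Example \ref{ex:cone}).

The case $r=0$ shows that the equivalent conditions of \cite[Theorem 1.2]{PS} always hold. In fact, for $\SL_2$ the inclusion \eqref{eq:depth} is always an equality in depth $2$ as well, and one can say exactly where it first fails.

\begin{corollary}\label{cor:depth}
Let $G=\SL_2$, so that $v_e$ is the number of irreducible summands of $V$. If $r\le2v_e$, then \eqref{eq:depth} is an equality near $1$ for every $M$. If $r=2v_e+1$, then it is strict near $1$ for some $M$.
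\end{corollary}

\subsection{Away from the origin}

For a pencil $f$ with generic fiber $F$, let $\widetilde X_f$ be the set of $\rho\in\Hom(\pi,G)$ with $\rho(\pi_1(F))\subseteq\{\pm1\}$. These are the representations that factor projectively through the orbifold base of $f$.

\begin{theorem}\label{thm:global}
Let $G=\SL_2$ or $\Sol_2$, and let $Z$ be any irreducible component of any of the varieties $\VV^i_r(M,\iota)$. Then one of the following holds.
\begin{enumerate}
\item $Z$ is a whole irreducible component of $\Hom(\pi,G)$, and $Z\subseteq\widetilde X_f$ for some pencil $f$.
\item $Z$ is the closure of the set of conjugates of a family $\{\xi\oplus\xi^{-1}\}$ or $\{\Ind_{\pi'}^\pi\xi\}$. Here $\xi$ runs through a torsion-translated subtorus of the character group of $\pi$, respectively of a subgroup $\pi'$ of index $2$.
\item All members of $Z$ have the same semisimplification, which is irreducible or has finite image.
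\end{enumerate}
\end{theorem}

These three results are proved in \S\ref{sec:proofs}.

\subsection{Arbitrary target groups}

The groups for which \eqref{eq:rep} is always a local equality can be listed.

\begin{theorem}\label{thm:ct}
For a linear algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item The inclusion \eqref{eq:rep} is an equality near $1$ for every $M$.
\item Every non-zero element of $\g$ has an abelian centralizer.
\item The identity component of $G$ is abelian, or is a quotient by a finite central subgroup of $\SL_2$ or of a group $\C^\times\ltimes\C^n$ with non-zero weights.
\end{enumerate}
\end{theorem}

One may then ask for a corrected decomposition, with more building blocks. Following Vakil's terminology \cite{Va}, we say that $G$ \emph{satisfies Murphy's law near the origin} if the following holds. For every affine variety $Z$ defined over $\Q$ and every complex point $z\in Z$, there is a quasi-projective manifold $M$ such that each neighborhood of $1$ in $\Hom(\pi_1(M),G)$ contains a point $\rho$ with
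\[
\Hom(\pi_1(M),G)_{(\rho)}\cong Z_{(z)}\times\C^s_{(0)}\quad\text{for some $s$}.
\]

\begin{theorem}\label{thm:dich}
Let $G$ be a linear algebraic group.
\begin{enumerate}
\item Suppose the unipotent subgroups of $G$ are abelian. Then, for every $M$, all representations near $1$ are trivial on $\ker(\abf)\cap\bigcap_{f\in\cE(M)}\ker f_\sharp$. Moreover, $G$ does not satisfy Murphy's law near the origin: the cusp $y^2=x^3$ does not occur.
\item Otherwise, $G$ satisfies Murphy's law near the origin. The manifolds can be chosen with two-step nilpotent fundamental group, and hence with $\cE(M)=\emptyset$.
\end{enumerate}
\end{theorem}

Thus $\GL_2$ and $\SL_2\times\SL_2$ are on the first side, while $\SL_n$ for $n\ge3$, and every other simple group of rank at least $2$, are on the second. Theorem \ref{thm:ct} and part (1) are proved in \S\ref{sec:tame}, where the germs are also described explicitly. Part (2) is proved in \S\ref{sec:wild}.

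\subsection{Earlier work and scope}

Equality in \eqref{eq:rep}, or in its infinitesimal form, was established for several classes of manifolds in \cite{MPPS,BMPP,PS,PSn}. We obtain it in general as a preliminary step (Lemma \ref{lem:general}). It is a short consequence of the classification theorem of Corlette--Simpson \cite{CS} and Loray--Pereira--Touzet \cite{LPT}, which is the deepest result we use.

Tran \cite{Tr} recently described, up to normalization, the components of the jump loci in the $\GL_2$ character variety of a \emph{projective} manifold, for the standard representation. Theorem \ref{thm:global} overlaps with that work when $M$ is projective and $\iota$ is standard. We do not let the determinant vary, as Tran does. Computing twisted cohomology through the direct image on a curve is an idea used in \cite{Ar,Di} in rank one, and in \cite{Tr} in rank two.

Kapovich and Millson \cite{KM} proved a universality theorem for representation varieties, and used it to exhibit groups that are not quasi-projective. In Theorem \ref{thm:dich} the groups are quasi-projective, and the singular points accumulate at the origin.

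We do not treat non-reduced structures or quasi-K\"ahler manifolds, and we do not enumerate the components of type (3) in Theorem \ref{thm:global}.

\section{Pencils and very general representations}\label{sec:pencils}

\subsection{Results from the literature}

\begin{theorem}[\cite{BW,Ar,DPS}]\label{thm:rk1}
The rank one characteristic varieties of $M$, in all degrees and depths, are finite unions of torsion-translated subtori. The positive-dimensional components through $1$ in degree $1$ and depth $1$ are the tori $f_\sharp^*\Hom(\pi_f,\C^\times)$, for $f\in\cE(M)$. For distinct $f,g\in\cE(M)$ one has $H_f\cap H_g=0$.
\end{theorem}

It follows that $\beta_i$ is well defined, that each set $\{\beta_i\ge s\}$ is a finite union of linear subspaces, and that
\begin{equation}\label{eq:small}
b_i(M,\C_{e^\eta})=\beta_i(\eta)\quad\text{for all $\eta$ in a neighborhood of $0$ in $H$}.
\end{equation}

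Call a representation into $\SL_2$ \emph{mobile} if its image is not virtually abelian, and either it is reducible or one of its traces is transcendental.

\begin{theorem}[\cite{CS}, {\cite[Corollary B]{LPT}}]\label{thm:lpt}
Let $\rho\colon\pi\to\SL_2$ have an image that is not virtually abelian. Then either $\rho$ factors projectively through a morphism to an orbicurve, or $\rho$ is Zariski dense and is projectively the pullback of a tautological representation of a polydisk Shimura modular orbifold.
\end{theorem}

Tautological representations are defined over number fields. So a mobile representation falls under the first case. By Stein factorization, it lies in $\widetilde X_f$ for some pencil $f$.

\subsection{Descent along a pencil}

Given a pencil $f\colon M\to C$, fix a non-empty affine open subset $C^\circ\subseteq C$ over which $f$ is a fiber bundle, with fiber $F$. Put $M^\circ=f^{-1}(C^\circ)$. The map $\pi_1(M^\circ)\to\pi$ is onto, and $\pi_1(C^\circ)$ is the quotient of $\pi_1(M^\circ)$ by $\pi_1(F)$.

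Let $c\in C\setminus C^\circ$, and let $\mu_c$ be a small loop around $c$. Take a small holomorphic disk in $M$ that meets $f^{-1}(c)$ only at its center. Its boundary shows that
\begin{equation}\label{eq:disk}
\text{a positive power of $\mu_c$ lifts to a loop that bounds a disk near $f^{-1}(c)$.}
\end{equation}

\begin{lemma}\label{lem:descent}
If a homomorphism $\rho\colon\pi\to\Gamma$ kills $\pi_1(F)$ and $\rho(\ker f_\sharp)$ is torsion-free, then $\rho$ factors through $f_\sharp$.
\end{lemma}

\begin{proof}
The map $\rho$ induces $\rho'\colon\pi_1(C^\circ)\to\Gamma$. Each $\rho'(\mu_c)$ lies in $\rho(\ker f_\sharp)$ and has finite order by \eqref{eq:disk}, so it is trivial. The loops $\mu_c$ normally generate the kernel of $\pi_1(C^\circ)\to\pi_1(C)$.
\end{proof}

The next lemma is known, see \cite{Ar,Di}. It gives $\beta_1(f)=-\chi(M_f)$.

\begin{lemma}\label{lem:cocycle}
Let $\alpha\in H$ be small and non-zero. If $\alpha\in H_f$ with $f\in\cE(M)$, then every cocycle $z\colon\pi\to\C_{e^\alpha}$ factors through $\pi_f$. If $\alpha$ lies in no such $H_f$, then every cocycle is a coboundary.
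\end{lemma}

\begin{proof}
The second claim follows from Theorem \ref{thm:rk1}. In the first case, $z$ restricts to a $\pi_1(C^\circ)$-equivariant map $H_1(F,\C)\to\C_{e^\alpha}$. Only finitely many characters are quotients of $H_1(F,\C)$, so this map vanishes for small $\alpha\ne0$. The affine representation $(e^\alpha,z)$ therefore kills $\pi_1(F)$. It maps $\ker f_\sharp$ to translations, so Lemma \ref{lem:descent} applies.
\end{proof}

\subsection{Very general points}

Let $G=\SL_2$ or $\Sol_2$, and let $Z\subseteq\Hom(\pi,G)$ be closed and irreducible. Call $\rho\in Z$ \emph{very general} if
\begin{itemize}
\item every member of $Z$ kills $\ker\rho$, and
\item $\tr\rho(\gamma)$ is transcendental whenever $\sigma\mapsto\tr\sigma(\gamma)$ is non-constant on $Z$.
\end{itemize}
These conditions exclude countably many proper subvarieties, so very general points are dense in $Z$.

\begin{lemma}\label{lem:general}
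Let $\rho\in Z$ be very general.
\begin{enumerate}
\item If $\rho$ is mobile, then $Z\subseteq\widetilde X_f$ for some pencil $f$.
\item If $1\in Z$, then either $Z\subseteq X_0$, or $\rho$ is mobile and $Z\subseteq X_f$ for some $f\in\cE(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\rho\in\widetilde X_f$ for some $f$. In $\SL_2$, the equation $g^2=1$ means $g=\pm1$. So membership in $\widetilde X_f$ is a condition on the kernel, and it passes from $\rho$ to all of $Z$.

(2) Fix $a,b\in\pi$ and $n\ge1$. For $\sigma$ near $1$ we have $\sigma(a)=\exp(\frac1n\log\sigma(a^n))$, and likewise for $b$. Hence $\sigma(a^n)=1$ implies $\sigma(a)=1$, and $\sigma([a^n,b^n])=1$ implies $\sigma([a,b])=1$. A neighborhood of $1$ is Zariski dense in $Z$. It follows that $\rho(\pi)$ is torsion-free, and that it is abelian if it is virtually abelian. In that case $Z\subseteq X_0$.

Otherwise $\rho$ is mobile. Indeed, if $\rho$ is irreducible, its traces differ from those of $1$, so some trace is non-constant on $Z$. Thus $\rho\in\widetilde X_f$ for some pencil $f$. As $\rho(\pi)$ is torsion-free, $\rho$ kills $\pi_1(F)$, and Lemma \ref{lem:descent} gives $\rho\in X_f$. Hence $Z\subseteq X_f$. Since $\pi_f$ is not abelian, $\chi(M_f)<0$.
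\end{proof}

\section{Twisted Betti numbers along a pencil}\label{sec:betti}

\subsection{The perverse Leray spectral sequence}

Fix a pencil $f\colon M\to C$. For a local system $W$ on $M$, let $\cP^j(W)={}^p\mathcal H^j(Rf_*W)$. On $C^\circ$ this perverse sheaf is the local system $R^{j-1}f_*W$, placed in degree $-1$.

We recall some standard facts about a perverse sheaf $\cP$ on a curve \cite{BBD}. The numbers $h^k(\cP)=\dim H^k(C,\cP)$ vanish for $|k|>1$. The sheaf $\mathcal H^{-1}\cP$ has no sections with finite support. So if $\cP|_{C^\circ}=\mathcal K[1]$, then $H^{-1}(C,\cP)$ embeds in $H^0(C^\circ,\mathcal K)$. By Verdier duality, $H^1(C,\cP)^*$ embeds in $H^0(C^\circ,\mathcal K^*)$. Finally, the Euler characteristic $\chi(\cP)=h^0-h^{-1}-h^1$ depends only on the stalks of $\cP$.

Suppose that $h^{-1}(\cP^j(W))=0$ for all $j$, or that $h^1(\cP^j(W))=0$ for all $j$. Then the spectral sequence $H^k(C,\cP^j(W))\Rightarrow H^{k+j}(M,W)$ lives in two adjacent columns, so it degenerates. This gives
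\begin{equation}\label{eq:leray}
b_i(M,W)=\chi(\cP^i(W))+\kappa_i^-(W)+\kappa_i^+(W),
\end{equation}
where $\kappa_i^\pm(W)=h^{\pm1}(\cP^i(W))+h^{\pm1}(\cP^{i\mp1}(W))$. For the constant sheaf, we write $\kappa_i^\pm(f)$ in place of $\kappa_i^\pm(\C)$.

\begin{lemma}\label{lem:factors}
Let $\epsilon\colon\pi_1(M^\circ)\to\{\pm1\}$ be a character, and let $\cL=R^jf_*\C_\epsilon$ on $C^\circ$. The composition factors of $\cL$ and $\cL^*$ have algebraic traces, and those of rank one have finite order.
\end{lemma}

\begin{proof}
The first claim holds because $\cL$ is defined over $\Q$. For the second, note that $\cL$ is a direct summand of $R^jg_*\C$, where $g$ is the composite of $f$ with an \'etale cover of $M^\circ$ of degree at most $2$. After shrinking $C^\circ$, the map $g$ has a relative compactification with normal crossing boundary. By the weight spectral sequence, every composition factor of $\cL$ occurs in the cohomology of a smooth projective family. That cohomology is semisimple, and its rank one summands have finite order \cite[4.2.6 and 4.2.8]{De}.
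\end{proof}

\subsection{Constancy on mobile representations}

A rational $\Sol_2$-module is a graded vector space with an operator $\theta(e)$ of degree $2$. It is therefore a direct sum of \emph{strings} $V[p,q]$, with weights $p,p-2,\dots,q$, on which $e$ acts as one Jordan block. The unique simple submodule of $V[p,q]$ has weight $p$, and its unique simple quotient has weight $q$. The irreducible $\SL_2$-modules restrict to the strings $V[m,-m]$.

Let $v_0$, $v_-$, $v_+$ be the numbers of strings in $V$ with $p=q=0$, with $p=0>q$, and with $p>0=q$. For $f\in\cE(M)$, define
\begin{equation}\label{eq:c}
c_i(f)=v_0b_i+(v-v_0)\beta_i(f)+v_-\kappa_i^-(f)+v_+\kappa_i^+(f).
\end{equation}
For $G=\SL_2$ we have $v_0=v_G$ and $v_\pm=0$, so this agrees with the Introduction.

\begin{proposition}\label{prop:const}
Let $G=\SL_2$ or $\Sol_2$, and let $f$ be a pencil.
\begin{enumerate}
\item The number $b_i(M,V_\rho)$ is the same for all mobile $\rho$ in a connected component of $\widetilde X_f$.
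\item If $f\in\cE(M)$, then $\beta_i$ is equal to $\chi(\cP^i(\C))$ on $H_f\setminus\{0\}$, and $b_i(M,V_\rho)=c_i(f)$ for all mobile $\rho\in X_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $V$ is indecomposable and non-trivial. Then $V=V[p,q]$ as a $\Sol_2$-module, with $(p,q)\ne(0,0)$.

\emph{Step 1: $\chi(\cP^j(V_\rho))$ is constant on each connected component of $\widetilde X_f$.}
Let $\Delta$ be a small disk around a point of $C$. The manifold $f^{-1}(\Delta)$ is connected. The image of $\pi_1(F)$ in its fundamental group is a normal subgroup, and has finite index by \eqref{eq:disk}. The restriction of $\rho$ to this subgroup takes values in $\{\pm1\}$, so it is constant on a connected component of $\widetilde X_f$. On such a component, $V_\rho|_{f^{-1}(\Delta)}$ is thus a continuous family of representations of one finite group, and its isomorphism class is constant. Hence so are the stalks of $\cP^j(V_\rho)$.

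\emph{Step 2: if $\rho\in\widetilde X_f$ is mobile, then $h^{-1}(\cP^j(V_\rho))=0$ when $p\ne0$, and $h^1(\cP^j(V_\rho))=0$ when $q\ne0$.}
The projectivization of $\rho$ descends to the free group $\pi_1(C^\circ)$, where it lifts to some $\rho'\colon\pi_1(C^\circ)\to G$. On $M^\circ$ we then have $\rho=\epsilon\cdot f^*\rho'$, with $\epsilon$ a character of order at most $2$. The representation $\rho'$ is mobile. Since $-1$ acts on $V$ by $(-1)^p$,
\[
R^{j-1}f_*V_\rho|_{C^\circ}=\cL\otimes V_{\rho'},\qquad\cL=R^{j-1}f_*\C_{\epsilon^p}.
\]
If $h^{-1}\ne0$, there is a non-zero map $\cL^*\to V_{\rho'}$. If $h^1\ne0$, there is a non-zero map $V_{\rho'}\to\cL^*$. So a simple submodule, respectively a simple quotient, of $V_{\rho'}$ is a composition factor of $\cL^*$.

Suppose $\rho'$ is irreducible. Then it is Zariski dense in $\SL_2$, so $V_{\rho'}$ is simple. Its traces are obtained by applying a non-constant integer polynomial to those of $\rho'$, so one of them is transcendental. This contradicts Lemma \ref{lem:factors}.

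Suppose $\rho'$ is reducible. Then, up to conjugation, it is Zariski dense in $\Sol_2$, and its diagonal character $\xi$ has infinite order. The only simple submodule of $V_{\rho'}$ is $\xi^p$, and the only simple quotient is $\xi^q$. Lemma \ref{lem:factors} forces $p=0$, respectively $q=0$.

\emph{Step 3: conclusion.}
Let $\rho$ be mobile. By Step 2, formula \eqref{eq:leray} applies to $V_\rho$. If $pq\ne0$, it reads $b_i(M,V_\rho)=\chi(\cP^i(V_\rho))$.

If $p=0>q$, consider the sequence $0\to\C\to V\to V'\to0$ with $V'=V[-2,q]$. It splits over each $f^{-1}(\Delta)$, because the monodromy there is finite. So the sequences
\[
0\to\cP^j(\C)\to\cP^j(V_\rho)\to\cP^j(V'_\rho)\to0
\]
are exact. Step 2, applied to $V'$, gives $h^{-1}(\cP^j(V_\rho))=h^{-1}(\cP^j(\C))$. Hence $b_i(M,V_\rho)=\chi(\cP^i(V_\rho))+\kappa^-_i(f)$. If $p>0=q$, the sequence $0\to V[p,2]\to V\to\C\to0$ gives in the same way $b_i(M,V_\rho)=\chi(\cP^i(V_\rho))+\kappa^+_i(f)$. Together with Step 1, this proves (1).

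For a local system $W$ on $C$ we have $\cP^i(f^*W)=\cP^i(\C)\otimes W$, whose Euler characteristic is $\operatorname{rank}(W)\,\chi(\cP^i(\C))$. If $W$ is a character of infinite order, the argument of Step 2 and formula \eqref{eq:leray} give $b_i(M,f^*W)=\chi(\cP^i(\C))$. This is the claim about $\beta_i$. Summing the formulas above over the strings of $V$ now gives \eqref{eq:c}.
\end{proof}

\section{Proofs of the rank two results}\label{sec:proofs}

In this section $G=\SL_2$ or $\Sol_2$, and $\VV=\VV^i_r(M,\iota)$.

\subsection{The germ at the origin}

Elements of $G$ near $1$ commute exactly when their logarithms are proportional. Thus $\exp$ is an isomorphism from $(H\cdot\g)_{(0)}$ onto $(X_0)_{(1)}$. We shall also use that the germs $(X_f)_{(1)}$, for $f\in\cE(M)$, are irreducible, that none is contained in another, and that none is contained in $(X_0)_{(1)}$. These facts are proved without further hypotheses in \cite[Lemmas 6.1, 6.3 and 6.4]{PS}.

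\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) Let $Z$ be an irreducible component of $\VV$ through $1$, not contained in $X_0$. By Lemma \ref{lem:general}, $Z$ contains a mobile point and lies in some $X_f$ with $f\in\cE(M)$. Proposition \ref{prop:const} gives $c_i(f)\ge r$.

Conversely, suppose $c_i(f)\ge r$. By Lemma \ref{lem:general}, the very general points of the component of $X_f$ through $1$ are mobile. They lie in $\VV$ by Proposition \ref{prop:const}, and therefore $(X_f)_{(1)}\subseteq\VV_{(1)}$.

It remains to find $\VV\cap X_0$ near $1$. Let $\rho=\exp(\eta\otimes x)$, with $\eta\otimes x$ small and $x\ne0$. If $x$ is not nilpotent, it is conjugate to $sh$ for some $s\ne0$, and $s\eta$ is small. Then $V_\rho$ is the sum of the characters $e^{ks\eta}$, where $k$ runs through the weights of $V$. By \eqref{eq:small},
\begin{equation}\label{eq:ss}
b_i(M,V_\rho)=v_hb_i+(v-v_h)\beta_i(\eta).
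\end{equation}
So $\rho\in\VV$ if and only if $\eta\in S^i_r$. As $\VV$ is closed, it contains $\exp(S^i_r\cdot\g)$. If $x$ is nilpotent, it is conjugate to $e$, so $\rho\in\VV$ if and only if $\eta\in U^i_r$. The set $U^i_r$ is Zariski closed, and it is a cone because conjugation by diagonal matrices rescales $e$. This proves (1).

(2) If $Y$ and $\fc$ are non-zero irreducible cones, then $Y\cdot\fc$ is the cone over $\PP Y\times\PP\fc$, and its germ at $0$ is irreducible. So the formula in (1) expresses $\VV_{(1)}$ as a union of irreducible germs, and we only have to list the inclusions among them.

No $(X_f)_{(1)}$ is contained in another of these germs. For non-zero cones, $Y\cdot\fc\subseteq Y'\cdot\fc'$ if and only if $Y\subseteq Y'$ and $\fc\subseteq\fc'$. Also, $\exp(Y\cdot\fc)\subseteq(X_f)_{(1)}$ if and only if $Y\subseteq H_f$. Finally, if $c_i(f)\ge r$, then $(X_f)_{(1)}\subseteq\VV_{(1)}$, so $H_f\subseteq S^i_r$ by \eqref{eq:ss}. The list in (2) follows.

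(3) Let $\rho=\exp(\eta\otimes e)$. We may assume that $e$ acts on $V$ as one Jordan block, of size $m$. We claim that $H^\bullet(M,V_\rho)$ has the same dimensions as the cohomology of
\[
\bigl(H^\bullet(M)\otimes\C[t]/(t^m),\ t\eta\cup\bigr).
\]
For $m=1$ this is clear. For $m=2$ it follows from the long exact sequence of $0\to\C\to V_\rho\to\C\to0$, whose connecting map is cup product with $\pm\eta$.

Suppose $M$ is formal. For a commutative differential graded algebra $A$ and a cocycle $a\in A^1$, form the complex $(A\otimes\C[t]/(t^m),d+ta)$. For the de Rham algebra and a form representing $\eta$, it computes $H^\bullet(M,V_\rho)$. Replacing $a$ by $a+du$ gives an isomorphic complex, via multiplication by $e^{-tu}$. Quasi-isomorphisms of algebras induce quasi-isomorphisms of these complexes, by the finite $t$-adic filtration. This proves the claim.

The differential $t\eta\cup$ has $m-1$ times the rank of $\eta\cup$. Hence
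\begin{equation}\label{eq:unip}
b_i(M,V_\rho)=b_i+(m-1)\dim H^i(H^\bullet(M),\eta\cup).
\end{equation}
Summing over the $v_e$ Jordan blocks gives (3).
\end{proof}

\subsection{The sharp range of depths}

\begin{proof}[Proof of Corollary \ref{cor:depth}]
Let $r\le2v_e$, and let $\rho\in\VV^1_r(M,\iota)$ be near $1$. If $\rho\in X_f$ with $f\in\cE(M)$, then counting Euler characteristics gives
\[
b_1(\pi_f,V_\rho)\ge-\chi(M_f)\,v+b_0(\pi_f,V_\rho)\ge v+v_G\ge2v_e\ge r.
\]
So $\rho$ lies in the right side of \eqref{eq:depth}. The same is clearly true if $\rho=1$.

Otherwise $\rho=\exp(\eta\otimes x)$, where $x\ne0$, $\eta\ne0$, and $\eta$ lies in no $H_f$. We compare $M$ with the formal manifold $(\C^\times)^{b_1}$, whose fundamental group is $\pi_{\abf}$. If $x$ is semisimple, \eqref{eq:ss} gives $b_1(M,V_\rho)=v_hb_1=b_1(\pi_{\abf},V_\rho)$. If $x$ is nilpotent, \eqref{eq:unip} gives $b_1(\pi_{\abf},V_\rho)=v_eb_1$, which is at least $r$ when $b_1\ge2$.

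Suppose $x$ is nilpotent and $b_1=1$. Let $J_m$ be a Jordan block of size $m\ge2$, and consider $0\to\C\to J_m\to J_{m-1}\to0$. All three groups $H^0$ have dimension $1$, so $H^0(M,J_{m-1})\to H^1(M,\C)$ is bijective. Thus $H^1(M,J_m)$ embeds in $H^1(M,J_{m-1})$. By induction, $r\le b_1(M,V_\rho)\le v_e=b_1(\pi_{\abf},V_\rho)$. This proves equality for $r\le2v_e$.

Now let $r=2v_e+1$. If $\iota$ is non-trivial, let $M$ be a $\C^\times$-bundle of degree $1$ over an elliptic curve $E$. Then $\cE(M)=\emptyset$ and $\pi_{\abf}=\pi_1(E)$. For $\rho=\exp(\eta\otimes e)$ with $\eta\ne0$, we have $b_1(E,V_\rho)=2v_e$, and the Gysin sequence reads
\[
0\to H^1(E,V_\rho)\to H^1(M,V_\rho)\to H^0(E,V_\rho)\to H^2(E,V_\rho).
\]
Up to sign, the last map is the natural map from invariants to coinvariants. It kills the highest weight vector of each non-trivial summand. So $b_1(M,V_\rho)\ge r$, and \eqref{eq:depth} is strict.

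If $\iota$ is trivial, take $M=(\C\setminus\{0,1\})\times\C^\times$. The first projection $f$ is the only element of $\cE(M)$. A non-abelian $\rho\in X_f$ has $b_1(M,V_\rho)=3v\ge r$, whereas $b_1(\pi_f,V_\rho)=2v<r$.
\end{proof}

\subsection{The global structure}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\rho\in Z$ be very general. If $\rho$ is irreducible and all traces are constant on $Z$, then (3) holds. If $\rho$ is reducible with diagonal character of finite order, then its traces are algebraic, hence constant on $Z$, and (3) holds again. So we may assume that $\rho$ is irreducible and some trace is non-constant on $Z$, or that $\rho$ is reducible with diagonal character of infinite order.

\emph{Case 1: $\rho(\pi)$ is not virtually abelian.} Then $\rho$ is mobile. Let $Z'$ be a component of $\Hom(\pi,G)$ containing $Z$, and let $\sigma\in Z'$ be very general. Since $\ker\sigma\subseteq\ker\rho$, the group $\sigma(\pi)$ is not virtually abelian. If $\sigma$ is irreducible, some trace is non-constant on $Z'$; otherwise all members of $Z'$ would be irreducible with the same traces, against our assumption. So $\sigma$ is mobile, and $Z'\subseteq\widetilde X_f$ for some pencil $f$, by Lemma \ref{lem:general}. Proposition \ref{prop:const} gives $b_i(M,V_\sigma)=b_i(M,V_\rho)\ge r$. Hence $Z'\subseteq\VV$ and $Z=Z'$. This is (1).

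\emph{Case 2: $\rho(\pi)$ is virtually abelian and $\rho$ is reducible.} The Zariski closure of $\rho(\pi)$ is a proper subgroup of a Borel subgroup that maps onto the diagonal torus. So it is a torus. All members of $Z$ are then abelian, and those in a dense open subset are conjugate to some $\xi\oplus\xi^{-1}$. For such a representation, the $i$th Betti number is $\sum_k\dim V_k\cdot b_i(M,\C_{\xi^k})$, where the $V_k$ are the weight spaces of $V$.

Finite unions of torsion-translated subtori are stable under intersections and under preimages by homomorphisms. By Theorem \ref{thm:rk1}, the set of $\xi$ for which the sum is at least $r$ is therefore such a union. The closures of the conjugates of the corresponding families are irreducible subvarieties of $\VV$, and they cover $Z$. So $Z$ is one of them, and (2) holds.

\emph{Case 3: $\rho(\pi)$ is virtually abelian and $\rho$ is irreducible.} The image is infinite, so its Zariski closure is the normalizer of a maximal torus. Let $\pi'$ be the preimage of that torus, and let $M'\to M$ be the associated double cover. Every member of $Z$ is abelian on $\pi'$. So each irreducible member is of the form $\Ind_{\pi'}^\pi\xi$.

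The condition $\det\Ind\xi=1$ prescribes the composite of $\xi$ with the transfer map to be the sign character of $\pi/\pi'$. It thus defines a finite union of torsion-translated subtori. For these $\xi$, the local system $V_{\Ind\xi}$ is the sum of $V_0$, which does not depend on $\xi$, and of $\dim V_k$ copies of $\Ind(\xi^k)$ for each $k>0$. By Shapiro's lemma, its $i$th Betti number is a constant plus $\sum_{k>0}\dim V_k\cdot b_i(M',\C_{\xi^k})$. We conclude as in Case 2, applying Theorem \ref{thm:rk1} to $M'$.
\end{proof}

\section{Groups with abelian unipotent subgroups}\label{sec:tame}

\subsection{Structure of the group and of the germ}

Since $\pi$ is finitely presented, the germ $\Hom(\pi,G)_{(1)}$ does not change when $G$ is replaced by its identity component, or by a finite central cover of it. The same is true of the subgerms $(X_0)_{(1)}$ and $(X_f)_{(1)}$.

\begin{lemma}\label{lem:groups}
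Let $G$ be connected. If its unipotent subgroups are abelian, then $G$ has a finite central cover of the form $\SL_2^k\times(T\ltimes\C^n)$, with $T$ a torus. Otherwise, $\g$ contains a three-dimensional Heisenberg algebra.
\end{lemma}

\begin{proof}
Take a Levi decomposition $G=K\ltimes R_u$, and suppose the unipotent subgroups are abelian. Then $R_u\cong\C^n$, and the simple factors of $K$ have rank one. The kernel of the action of $K$ on $R_u$ is normal and contains a maximal unipotent subgroup of $K$. So it contains $[K,K]$, which proves the first claim.

In a non-abelian nilpotent Lie algebra, choose $y$ in the second center but not in the center, and choose $x$ with $[x,y]\ne0$. These generate a Heisenberg algebra.
\end{proof}

The factors $\SL_2$ are described by Theorem \ref{thm:local}. So let $G=T\ltimes\C^n$, with weights $\lambda_1,\dots,\lambda_n\in\ft^*$. A representation near $1$ is a tuple $(\exp\tau,z_1,\dots,z_n)$, where $\tau\in H\otimes\ft$ is small and $z_j$ is a cocycle for the character $e^{\lambda_j\tau}$. By Lemma \ref{lem:cocycle}, the possible $z_j$ are as follows.
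\begin{itemize}
\item[(a)] If $\lambda_j\tau=0$, then $z_j$ is any element of $H$.
\item[(b)] If $\lambda_j\tau\in H_f\setminus\{0\}$ with $f\in\cE(M)$, then $z_j$ is any cocycle of $\pi_f$.
\item[(c)] Otherwise, $z_j$ is any multiple of $e^{\lambda_j\tau}-1$.
\end{itemize}
Sort the elements $\tau$ according to the case, and the pencil, that occurs for each $j$. There are finitely many classes, and each non-empty class is a dense Zariski open subset of a linear subspace $L\subseteq H\otimes\ft$. Near $1$, the variety $\Hom(\pi,G)$ is the union of the closures of the vector bundles given by (a)--(c) over these classes.

\begin{proof}[Proof of Theorem \ref{thm:ct}]
(1) $\Rightarrow$ (2). Suppose $x\ne0$ commutes with $y$ and $y'$, where $[y,y']\ne0$. Let $M$ be the product of a projective curve $\Sigma$ of genus $2$ and an elliptic curve $E$. The only element of $\cE(M)$ is the projection to $\Sigma$. Map $\pi_1(\Sigma)$ onto a free group of rank $2$, and send its generators to $\exp(ty)$ and $\exp(ty')$. Send both generators of $\pi_1(E)$ to $\exp(tx)$. For small $t\ne0$, this representation is neither abelian nor trivial on $\pi_1(E)$. So \eqref{eq:rep} is strict near $1$.

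(2) $\Rightarrow$ (3). The algebra $\g$ contains no Heisenberg algebra, so $\g=\slt^k\oplus(\ft\ltimes\C^n)$ by Lemma \ref{lem:groups}. Suppose it is not abelian. If $k\ge1$, then (2) forces $\g=\slt$. If $k=0$, some weight $\lambda_j$ is non-zero. An element of $\ker\lambda_j$ has a non-abelian centralizer, so $\dim\ft=1$. A zero weight would give a central element, so there is none.

(3) $\Rightarrow$ (1). The abelian case is clear, and $\SL_2$ is covered by Lemma \ref{lem:general}. For $\C^\times\ltimes\C^n$ with non-zero weights, the same case among (a)--(c), with the same pencil, occurs for all $j$. The representation lies in $X_f$ in case (b), and in $X_0$ in cases (a) and (c).
\end{proof}

\subsection{Absence of cusps}

Say that a reduced analytic space has \emph{property} $(*)$ if its normalization map is an immersion outside a subset of codimension at least $2$. This property is local, and passes to finite products and to finite unions of closed subspaces. The product of a cusp with $\C^s$ does not have it.

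\begin{proof}[Proof of Theorem \ref{thm:dich}(1)]
By Lemma \ref{lem:groups}, it suffices to treat $G=\SL_2$ and $G=T\ltimes\C^n$. The claim about kernels follows from Lemma \ref{lem:general} and from (a)--(c). We show that $\Hom(\pi,G)$ has property $(*)$ near $1$.

Let $G=\SL_2$. Near $1$, the variety $X_0$ is a point or the cone over $\PP H\times\PP^2$, so it is smooth in codimension one. The variety $X_f$ is smooth if $M_f$ is affine. If $M_f$ is projective of genus $g\ge2$, the components of $X_f$ have dimension at least $6g-3$. It is smooth at every non-abelian $\rho$, because $H^2(\pi_f,\g_\rho)\cong H^0(\pi_f,\g_\rho)^*=0$. The abelian locus has dimension $2g+2$, so its codimension is at least $3$.

Let $G=T\ltimes\C^n$, and fix one class of elements $\tau$, with closure $L$. Put $\alpha=\lambda_j\tau$, and use as coordinates for $z_j$ its values on standard generators of $\pi_{\abf}$ or $\pi_f$. These values are arbitrary in case (a), and in case (b) if $M_f$ is affine. In case (c) they are proportional to the numbers $e^{\alpha(\gamma_s)}-1$. In case (b) with $M_f$ projective, they satisfy the single equation
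\[
\sum_s\Bigl((e^{\alpha(a_s)}-1)z_j(b_s)-(e^{\alpha(b_s)}-1)z_j(a_s)\Bigr)=0.
\]
The function $(e^u-1)/u$ is a unit near $0$. After rescaling the coordinates by such units, the last two conditions become $z_j\in\C\,\lambda_j\tau$ and $\langle\lambda_j\tau,z_j\rangle=0$, for the intersection form on $H_f$.

So it suffices to prove $(*)$ for the following variety $Y$. We are given non-zero linear maps $\lambda_j$ on $L$. Over $L^\circ=L\setminus\bigcup_j\ker\lambda_j$, consider the vector bundle whose fiber is the product of the lines $\C\,\lambda_j\tau$ for some $j$, and of the hyperplanes $(\lambda_j\tau)^\perp$ for the other $j$. Then $Y$ is the closure of this bundle.

Let $\widetilde L\to L$ be the wonderful model \cite{DCP}, obtained by blowing up all intersections $L'$ of the subspaces $\ker\lambda_j$, in order of increasing dimension. It is smooth, and the maps $\tau\mapsto[\lambda_j\tau]$ extend to it. So the bundle extends to a subbundle $\widetilde Y$ of a trivial bundle over $\widetilde L$. The projection $p\colon\widetilde Y\to Y$ is proper and birational, and is an isomorphism over $L^\circ$.

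The complement of $L^\circ$ in $\widetilde L$ is a union of divisors, one for each $L'$. Near the general point of such a divisor, $\widetilde L$ is the blow-up of $L$ along $L'$. At a point $(\tau,[\nu])\in L'\times\PP(L/L')$ of the divisor, the extended map takes the value $[\lambda_j\nu]$ if $L'\subseteq\ker\lambda_j$, and $[\lambda_j\tau]$ otherwise. For fixed $\tau$ and $z_j$, the conditions on $\nu$ are linear. Hence, near the general point of the corresponding divisor of $\widetilde Y$, the scheme-theoretic fibers of $p$ are open subsets of linear spaces. If $p$ does not contract this divisor, they are reduced points, and $p$ is an immersion there.

Thus $p$ is generically an immersion along every divisor that it does not contract. The map from $\widetilde Y$ to the normalization of $Y$ is an isomorphism over the complement of a subset of codimension $2$. So $Y$ has property $(*)$.
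\end{proof}

\section{Universality}\label{sec:wild}

\subsection{Torus bundles over abelian varieties}

Let $W$ and $W'$ be finite-dimensional $\Q$-vector spaces, and let $\mu\colon\Sym^2W\to W'$ be a surjection. Let $\n_\mu$ be the complex Lie algebra $W_\C\,x\oplus W_\C\,y\oplus W'_\C\,w$ whose only non-zero brackets are $[ax,by]=\mu(ab)w$. The following construction is standard.

\begin{lemma}\label{lem:bundle}
There is a quasi-projective manifold $M$, with nilpotent fundamental group of class at most $2$, that has the Chevalley--Eilenberg algebra of $\n_\mu$ as a model. In particular, $\Hom(\pi,G)_{(1)}\cong\Hom(\n_\mu,\g)_{(0)}$ for every $G$.
\end{lemma}

\begin{proof}
Choose a basis $p_1,\dots,p_a$ of $W$ and a basis $\{\ell\}$ of $W'^*$ such that all numbers $\ell(\mu(p_jp_k))$ are integers. On the abelian variety $(\C/\Z[\sqrt{-1}])^a$, with coordinates $x_j+\sqrt{-1}\,y_j$, consider the integral forms
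\[
\sum_{j,k}\ell(\mu(p_jp_k))\,dx_j\wedge dy_k.
\]
Their matrices are symmetric, so they have type $(1,1)$, and they are the Chern classes of algebraic line bundles. Let $M$ be the fiber product of the associated $\C^\times$-bundles. It is homotopy equivalent to a principal torus bundle over a torus, and Hirsch's lemma gives the stated model.

For any finite model $A$ of $M$, the germ $\Hom(\pi,G)_{(1)}$ is isomorphic to the germ at $0$ of the variety of $\g$-valued flat connections on $A$ \cite[Theorem B]{DP}. In our case that variety is $\Hom(\n_\mu,\g)$.
\end{proof}

\begin{example}\label{ex:cone}
Let $Z$ be a non-empty projective variety defined over $\Q$. After a Veronese embedding, $Z\subseteq\PP(W_\C^*)$ is cut out by a space of quadrics $\ker\mu\subseteq\Sym^2W$. Let $M$ be as in Lemma \ref{lem:bundle}, so that $H=W_\C^*\otimes\C^2$.

The kernel of the cup product on $\bigwedge^2H$ is $(\ker\mu)^\perp\otimes\bigwedge^2\C^2$, inside $\Sym^2W_\C^*\otimes\bigwedge^2\C^2$. A non-zero element of it is decomposable exactly when the symmetric tensor is a square $u^2$, and then $[u]\in Z$. So $H^1(H^\bullet(M),\eta\cup)\ne0$ if and only if $\eta$ lies in the cone over $Z\times\PP^1$.

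Let $\iota$ be the standard representation of $\SL_2$, and let $r=b_1+1$. Then $S^1_r=\{0\}$, and $U^1_r$ is the cone just found. By Theorem \ref{thm:local}, the germ $\VV^1_r(M,\iota)_{(1)}$ is the cone over $Z\times\PP^1\times\PP^1$.
\end{example}

\subsection{Murphy's law near the origin}

\begin{proof}[Proof of Theorem \ref{thm:dich}(2)]
By Lemma \ref{lem:groups}, $\g$ contains a Heisenberg algebra, with generators $x_0$ and $y_0$. Let $z\in Z\subseteq\C^m$, where $m\ge1$ and $Z$ is the zero set of rational polynomials $g_1,\dots,g_l$ of degree at most $\delta$.

Put $N=\dim\g$ and $n=mN$. Let $R=\C[u_1,\dots,u_n]$, and let $R_j$ be the space of polynomials of degree at most $j$. Fix $d\ge\max(2nN,\,2N^2\delta+N)$, and consider
\[
\n=R_d\,x\oplus R_d\,y\oplus R_{2d}\,w,\qquad[ax,by]=ab\,w,\qquad X=\Hom(\n,\g).
\]
We shall attach to each point of $X$ a finite subset of $\C^n$, and then force this subset into a prescribed variety by adding relations to $\n$.

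\emph{Step 1: for each $\omega\in X$ there is an ideal $I_\omega\subseteq R$, of codimension at most $N$, such that}
\begin{equation}\label{eq:ideal}
p\in I_\omega\iff\omega(pR_N\,w)=0\qquad\text{for all $p\in R_{d-N}$}.
\end{equation}
Define $\lambda\colon R_d\to\g$ by $\lambda(p)=\omega(pw)$. For each $s$, the $N+1$ elements $\omega(u_s^jx)$ with $0\le j\le N$ are linearly dependent. So there is a non-zero $q_s\in\C[u_s]$ of degree at most $N$ with $\omega(q_sx)=0$. Taking brackets gives $\omega(q_sR_d\,w)=0$.

Let $Q=(q_1,\dots,q_n)$. Division by the $q_s$ does not raise degrees. Hence $Q\cap R_d\subseteq\sum_sq_sR_d$, and $R_{nN}$ maps onto $R/Q$. So $\lambda$ extends to a linear map on $R$ that vanishes on $Q$. Let $I_\omega\supseteq Q$ be the largest ideal on which this extension vanishes.

If $a\in R_{nN}$ and $\omega(ax)=0$, then $\lambda(ab)=[\omega(ax),\omega(by)]=0$ for all $b\in R_{nN}$, and thus $a\in I_\omega$. Therefore $\dim R/I_\omega\le N$. In particular $R_N$ maps onto $R/I_\omega$, which gives \eqref{eq:ideal}. An ideal of codimension at most $N$ is generated in degrees at most $N$, so \eqref{eq:ideal} determines $I_\omega$.

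Let $\Sigma(\omega)\subset\C^n$ be the zero set of $I_\omega$. The translations of $\C^n$ act on $\n$, hence on $X$, and $\omega\mapsto\Sigma(\omega)$ is equivariant.

\emph{Step 2: the sets $\Sigma(\omega)$ vary holomorphically.}
Let $\omega_0\in X$ be given by $ax\mapsto a(0)x_0$ and $by\mapsto b(0)y_0$. Then $I_{\omega_0}$ has codimension $1$. Choose a component $X'$ of $X$ through $\omega_0$.

By \eqref{eq:ideal}, the space $I_\omega\cap R_{N+1}$ is the kernel of a linear map that depends linearly on $\omega$. The rank of this map is $\dim R/I_\omega$, and it is constant and positive on a dense open subset of $X'$. These kernels determine the multiplication by the $u_s$, so on that subset the schemes defined by the $I_\omega$ form a finite flat family. After shrinking, we obtain a non-empty smooth Zariski open subset $X^\circ$ of $X$ over which the sets $\Sigma(\omega)$ form an \'etale cover, of degree $k$ with $1\le k\le N$. Locally on $X^\circ$, write $\Sigma(\omega)=\{\sigma_1(\omega),\dots,\sigma_k(\omega)\}$, with the $\sigma_j$ holomorphic.

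\emph{Step 3: a submersion defined by a rational polynomial map.}
Fix a smooth point $z'$ of $Z$. Call a polynomial map $\Phi\colon\C^n\to\C^m$ of degree at most $2N$ \emph{good} if there are $\omega\in X^\circ$ and an ordering $\sigma_1,\dots,\sigma_k$ of $\Sigma(\omega)$ such that
\begin{itemize}
\item $\Phi(\sigma_1)=z$, and $\Phi(\sigma_j)=z'$ for $j>1$;
\item the linear map $(d\Phi_{\sigma_1},\dots,d\Phi_{\sigma_k})\colon\C^n\to(\C^m)^k$ is onto.
\end{itemize}
Good maps exist, because $n\ge mk$ and one can prescribe $1$-jets at $k$ points by polynomials of degree at most $2k-1$.

For a good $\Phi$, the map $\Psi=(\Phi\circ\sigma_1,\dots,\Phi\circ\sigma_k)$ to $(\C^m)^k$ is a submersion at $\omega$. Indeed, by equivariance, it is already a submersion along the orbit of $\omega$ under translations. By the implicit function theorem, all maps close to a good map are good. The set of good maps is also constructible, by Chevalley's theorem. So it contains a dense Zariski open set, and hence a map with rational coefficients. Fix such a $\Phi$, with the corresponding $\omega$ and $\Psi$.

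\emph{Step 4: cutting out the singularity.}
Consider the products $p$ of $N$ factors taken from $g_1\circ\Phi,\dots,g_l\circ\Phi$. They have degree at most $2N^2\delta\le d-N$. Let $J\subseteq R_{2d}$ be the sum of the spaces $pR_N$. It is defined over $\Q$, so $\n'=\n/Jw$ is an algebra of the form $\n_\mu$.

By \eqref{eq:ideal}, a point $\omega'\in X$ factors through $\n'$ if and only if $I_{\omega'}$ contains all the products $p$. In an algebra of dimension at most $N$, the $N$th power of a nilpotent ideal is zero. So this happens exactly when all $g_j\circ\Phi$ vanish on $\Sigma(\omega')$. In other words,
\[
\Hom(\n',\g)=\{\omega'\in X\mid\Phi(\Sigma(\omega'))\subseteq Z\}.
\]
Near $\omega$ this set is $\Psi^{-1}(Z^k)$. As $\Psi$ is a submersion with $\Psi(\omega)=(z,z',\dots,z')$, we get
\[
\Hom(\n',\g)_{(\omega)}\cong Z_{(z)}\times\C^s_{(0)}.
\]

The automorphisms of $\n'$ that scale $x$ and $y$ by $t$, and $w$ by $t^2$, move $\omega$ arbitrarily close to $0$ without changing this germ. The manifold attached to $\n'$ by Lemma \ref{lem:bundle} therefore has the required property. Its fundamental group is nilpotent, so it has no quotient $\pi_f$ with $\chi(M_f)<0$, and $\cE(M)=\emptyset$.
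\end{proof}

\end{document}
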